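\documentclass[a4paper,11pt]{amsart}

\title[Automorphisms and pairs of randomizations]{Automorphisms and beautiful pairs of randomizations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools, stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\mbA{\mathbb{A}}
\def\mbE{\mathbb{E}}
\def\mbP{\mathbb{P}}
\def\mcM{\mathcal{M}}
\def\mcN{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}

\begin{document}

\begin{abstract}
We give short proofs of Ibarluc\'ia's two structure theorems on randomizations: the description of the automorphism group of a Borel randomization as a measurable wreath product, and the classification of the separable models of the theory of beautiful pairs of a randomized $\aleph_0$-categorical stable theory. For the first, we use that a Borel randomization is generated by its constants and its auxiliary sort. For the second, we show that an average of instances of a formula is close to a single instance, uniformly over the smaller model of the pair, and then apply Mazur's lemma.
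\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To randomize a structure $M$ is to replace its elements by $M$-valued random variables and its formulas by their expectations. Keisler introduced the construction in \cite{kei}. It was recast in continuous logic by Ben Yaacov and Keisler \cite{benkei} and extended to metric structures by Ben Yaacov \cite{benRV}. These works show that the randomization $T^R$ of a theory $T$ eliminates quantifiers, and that it inherits stability and $\aleph_0$-categoricity from $T$.

Ibarluc\'ia \cite{iba} proved two structure theorems about the Borel randomization $M^R$ of a separable structure. The first one computes its automorphism group:
$$\Aut(M^R)=\Aut(M)\wr\Omega.$$
The second one, which is the harder, concerns the theory $(T^R)_P$ of beautiful pairs, for $T$ stable and $\aleph_0$-categorical. It says that whether a separable elementary pair is a model of $(T^R)_P$ depends only on the underlying pair of probability spaces, and that every separable model is given by a random endomorphism of $M$ defined on the unit square. Hanson and Ibarluc\'ia \cite{haniba} use this classification in their work on approximate isomorphism, and give a direct proof of the special case that arises from a beautiful pair of countable classical structures. Our purpose is to give simpler proofs of both theorems in full generality.

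In Section~\ref{s:end} we describe all the endomorphisms of $M^R$, for any separable $M$, and obtain the automorphisms as the invertible ones. We recover a random endomorphism from the images of the constants as in \cite[Lemma~2.7]{iba}. The gain is that one inequality takes care of both uniqueness and the topology, and that no left completions are needed: in \cite{iba}, the endomorphisms are obtained through them, and only for $\aleph_0$-categorical $M$.

The main simplification is in Section~\ref{s:pairs}. The proof of the classification in \cite{iba} starts from an axiomatization of beautiful pairs, represents a type as a random measure, samples this measure by means of the Jankov--von Neumann theorem, and approximates the sampled types by almost indiscernible sequences. We need none of these steps. In the separable pair we do not realize types at all. We only imitate the \emph{average} of finitely many given tuples, by alternating rapidly between them along the second coordinate of the square. This averaging property is first-order, and by the Grothendieck--Mazur theorem it makes every saturated extension of the pair beautiful.

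Several ingredients come from earlier work. Cutting the vertical fibres into $k$ equal parts is a step in \cite[Proposition~4.9]{iba}, and the estimate we use is the usual proof of the Riemann--Lebesgue lemma. The definition of stable types by averages is taken from Ben Yaacov \cite{benGro}. Forming convex combinations by mixing random variables is a basic device of affine logic \cite{bit,beniba}. The final appeal to saturation is standard for beautiful pairs; see \cite{poi,bbh,jiang}.

The external results we rely on are Facts~\ref{f:qe}--\ref{f:arv}, all of which predate \cite{iba}. One of them is the preservation of categoricity and stability. So that no part of the difficulty is left there, we reprove the case we need in \textsection\ref{ss:pres}. Numbered references to \cite{iba} follow the preprint of 2016.

\noindent\hrulefill

\section{Preliminaries}

\subsection{Notation}

We work in continuous logic \cite{bbhu,benusv}. Languages are countable, formulas and distances take values in $[0,1]$, and we make no distinction between formulas and definable predicates. We write $\End(N)$ for the monoid of elementary self-embeddings of a structure $N$, with the topology of pointwise convergence. Its group of invertible elements is $\Aut(N)$.

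Let $\Omega$ be $[0,1]$ with Lebesgue measure. For a separable metrizable space $X$, let $X^\Omega$ be the space of $X$-valued random variables modulo null sets, with convergence in measure. When $X$ has a bounded metric, $X^\Omega$ carries the $L^1$ metric. We regard $X$ as the set of constants in $X^\Omega$. Put $\mbA=[0,1]^\Omega$.

Let $\End(\Omega)$ be the monoid of measure-preserving maps of $\Omega$, in which $s_n\to s$ means that $R\circ s_n\to R\circ s$ for all $R\in\mbA$. Its invertible elements form the Polish group $\Aut(\Omega)$. For a Polish group $G$, the \emph{measurable wreath product} is $G\wr\Omega=G^\Omega\rtimes\Aut(\Omega)$, with the product topology and the law $(g,t)(g',t')=(g\cdot(g'\circ t^{-1}),tt')$.

\subsection{Borel randomizations}

Fix a separable $L$-structure $M$ with at least two elements, and let $T$ be its theory. The \emph{Borel randomization} $M^R$ has a main sort $M^\Omega$ and an auxiliary sort $\mbA$. Its structure consists of the expectation $\mbE$ on $\mbA$, the continuous pointwise operations on $\mbA$, and the maps $\br{\psi}\colon(M^\Omega)^n\to\mbA$ that evaluate an $L$-formula $\psi$ at each $\omega$. Its theory is $T^R$.

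It is convenient to treat the two sorts together. If a finite tuple $x$ consists of main variables $x'$ and auxiliary variables $x''$, we put $M^x=M^{|x'|}\times[0,1]^{|x''|}$. Then the $x$-tuples of $M^R$ are the elements of $(M^x)^\Omega$. We let $\End(M)$ act on $M^x$, fixing the real coordinates. A \emph{pointwise formula} is a function on $M^x$ of the form
$$\varphi(x)=\theta\big(\psi_1(x'),\dots,\psi_n(x'),x''\big),$$
where the $\psi_i$ are $L$-formulas and $\theta$ is continuous with values in $[0,1]$. Each of them gives a formula $\mbE\br{\varphi(x)}$ of $T^R$. The pointwise formulas in $x$ form a separable set for the uniform norm.

\begin{fact}[{\cite[\textsection 3.5]{benRV}}]\label{f:qe}
In a model of $T^R$, the type of a finite tuple is determined by the values that the formulas $\mbE\br{\varphi}$ take on it, for $\varphi$ pointwise.
\end{fact}

\begin{fact}[\cite{benkei,benRV}]\label{f:pres}
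If $T$ is $\aleph_0$-categorical, so is $T^R$. If $T$ is stable, so is $T^R$.
\end{fact}

\subsection{Stability}

A function $f\colon X\times Y\to[0,1]$ is \emph{stable} if $\lim_i\lim_jf(a_i,b_j)=\lim_j\lim_if(a_i,b_j)$ whenever all these limits exist. A theory is stable if each formula is stable in each model, for every partition of its variables. Stability is preserved by continuous combinations and uniform limits, and holds trivially for functions of a single argument. So if $T$ is stable, every pointwise formula $\varphi(x,y)$ is stable on $M^x\times M^y$.

The next fact is Grothendieck's criterion for weak compactness \cite[Th\'eor\`eme~6]{gro} followed by Mazur's lemma. See \cite{benGro}, or \cite[\textsection 1]{beniba} for this formulation.

\begin{fact}\label{f:mazur}
Let $f\colon X\times Y\to[0,1]$ be stable. Every function on $Y$ in the pointwise closure of $\{f(a,\cdot):a\in X\}$ is a uniform limit of averages $\frac1k\sum_{i<k}f(a_i,\cdot)$ with $a_i\in X$.
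\end{fact}

\subsection{Beautiful pairs}

An \emph{elementary pair} $(\mcM,\mcN)$ of models of a theory $Q$ is a model $\mcM$ with a distinguished $\mcN\preceq\mcM$. The language of pairs has, in each sort, a predicate $P$ for the distance to $\mcN$, so it allows quantification over $\mcN$. The pair is \emph{beautiful} if $\mcN$ is $\aleph_1$-saturated and, for each finite tuple $c$ in $\mcM$, every type over $\mcN c$ in finitely many variables is realized in $\mcM$. The common theory of these pairs is $Q_P$. This is the definition of \cite{bbh}; the variant with approximate saturation used in \cite{benCb,iba} gives the same theory.

Write $\Omega^2=\Omega_0\times\Omega_1$, and identify random variables on $\Omega$ with those on $\Omega^2$ that depend only on $\omega_0$. Let $\mbA_P=([0,1]^{\Omega^2},[0,1]^\Omega)$, and let $ARV$ be the theory of $\mbA$.

\begin{fact}[{\cite[Corollary~3.15]{bbh}}]\label{f:arv}
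Up to isomorphism, $\mbA_P$ is the only separable model of $ARV_P$.
\end{fact}

\noindent\hrulefill

\section{Endomorphisms of the Borel randomization}\label{s:end}

For $h\in\End(M)^\Omega$ and $s\in\End(\Omega)$, define $\sigma_{h,s}$ on $r\in M^\Omega$ and $R\in\mbA$ by
$$(\sigma_{h,s}r)(\omega)=h(\omega)\big(r(s(\omega))\big),\qquad \sigma_{h,s}R=R\circ s.$$
This map preserves every $\mbE\br{\varphi}$, so it belongs to $\End(M^R)$ by Fact~\ref{f:qe}. Composition is given by
\begin{equation}\label{e:comp}
\sigma_{h,s}\,\sigma_{h',s'}=\sigma_{h\cdot(h'\circ s),\ s'\circ s}.
\end{equation}
The following contains Theorem~2.8 and the description of $\End(M^R)$ in Corollary~2.11 of \cite{iba}.

\begin{theorem}\label{t:end}
For every separable $M$, the map $(h,s)\mapsto\sigma_{h,s}$ is a homeomorphism from $\End(M)^\Omega\times\End(\Omega)$ onto $\End(M^R)$. In particular, $\Aut(M^R)=\Aut(M)\wr\Omega$ as topological groups.
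\end{theorem}

\begin{proof}
Let $r\in M^\Omega$ take the value $m_i$ on $A_i$, for a finite partition $(A_i)$ of $\Omega$. Then $\chi_{A_i}\cdot\br{d(r,m_i)}=0$. Hence, for any $\sigma\in\End(M^R)$, the $\sigma\chi_{A_i}$ are the characteristic functions of a partition, on whose $i$-th piece $\sigma r=\sigma m_i$. For two endomorphisms $\sigma,\tau$ this gives
$$d(\sigma r,\tau r)\leq\sum_i\big(d(\sigma m_i,\tau m_i)+d(\sigma\chi_{A_i},\tau\chi_{A_i})\big).$$
Such $r$ are dense and endomorphisms are isometric. So equality and convergence of endomorphisms can be tested on $D\cup\mbA$, where $D\subseteq M$ is a countable dense set of constants. On this set $\sigma_{h,s}$ is given by $m\mapsto hm$ and $R\mapsto R\circ s$, which are exactly the data that determine $h$, $s$ and their topologies. Thus our map is a homeomorphism onto its image.

Now take any $\sigma\in\End(M^R)$, and let $s\in\mbA$ be the image of the identity function of $[0,1]$. For continuous $R\in\mbA$ we have $\sigma R=R\circ s$, and so $\mbE(R\circ s)=\mbE R$. Therefore $s$ preserves the measure, and $\sigma R=R\circ s$ for all $R\in\mbA$ by density. For an $L$-formula $\psi$ and a tuple $m$ from $D$, the random variable $\br{\psi(m)}$ is constant, whence $\br{\psi(\sigma m)}=\psi(m)$. As $L$ and $D$ are countable, the map $m\mapsto(\sigma m)(\omega)$ is elementary on $D$ for almost every $\omega$, and extends to some $h(\omega)\in\End(M)$. The function $h$ is measurable because its evaluations on $D$ are. Since $\sigma$ and $\sigma_{h,s}$ agree on $D\cup\mbA$, they are equal.

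Finally, by \eqref{e:comp}, $\sigma_{h,s}$ is invertible if and only if $s$ is invertible and $h(\omega)$ is onto for almost every $\omega$. The same formula shows that $(g,t)\mapsto\sigma_{g,t^{-1}}$ is a group homomorphism on $\Aut(M)\wr\Omega$.
\end{proof}

\begin{rem}\label{r:lift}
The argument for $s$ also shows that each automorphism of $\mbA$ is composition with an element $s\in\Aut(\Omega)$. It therefore extends to the automorphism $\sigma_{1,s}$ of $M^R$.
\end{rem}

\noindent\hrulefill

\section{Beautiful pairs of randomizations}\label{s:pairs}

In this section $T$ is stable and $\aleph_0$-categorical, and $M$ is its separable model. We let $M^\Omega$ and $M^{\Omega^2}$ stand for the whole two-sorted randomizations over $\Omega$ and $\Omega^2$. Given $h\in\End(M)^{\Omega^2}$, consider the elementary pair
$$\mbP_h=(M^{\Omega^2},hM^\Omega),$$
where $hM^\Omega$ is the image of the embedding $b\mapsto hb$, $(hb)(\omega_0,\omega_1)=h(\omega_0,\omega_1)(b(\omega_0))$. The auxiliary sorts of $\mbP_h$ form the pair $\mbA_P$. We shall prove the following, which is \cite[Theorem~4.6]{iba}.

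\begin{theorem}\label{t:pairs}
For a separable elementary pair $\mbP$ of models of $T^R$, the following are equivalent.
\begin{enumerate}
\item $\mbP\models(T^R)_P$.
\item The pair of auxiliary sorts of $\mbP$ is isomorphic to $\mbA_P$.
\item $\mbP\simeq\mbP_h$ for some $h\in\End(M)^{\Omega^2}$.
\end{enumerate}
\end{theorem}

\subsection{Averaging}

Fix $h\in\End(M)^{\Omega^2}$. The stability of $T$ enters through the following observation.

\begin{lem}\label{l:bochner}
For every pointwise formula $\varphi(x,y)$ there is a separable Banach space $V\subseteq\ell^\infty(M^y)$ such that, for all $h$ and every $x$-tuple $a$ of $M^{\Omega^2}$, the formula
$$F(\omega)(m)=\varphi\big(a(\omega),h(\omega)m\big)\qquad(\omega\in\Omega^2,\ m\in M^y)$$
defines an element $F\in L^1(\Omega^2,V)$.
\end{lem}

\begin{proof}
Let $V$ be the closed linear span of the functions $\varphi(u,\cdot)$, $u\in M^x$. It is separable, since $M^x$ is separable and $\varphi$ is uniformly continuous. As $h(\omega)M\preceq M$, the function $F(\omega)$ lies in the pointwise closure of the functions $m\mapsto\varphi(h(\omega)u,h(\omega)m)=\varphi(u,m)$. By Fact~\ref{f:mazur}, $F(\omega)\in V$. For $v\in V$, the norm $\|F(\omega)-v\|$ can be computed on a countable dense subset of $M^y$, so it is measurable in $\omega$. Thus $F$ is measurable, and it is bounded.
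\end{proof}

\begin{lem}\label{l:average}
Let $\varphi(x,y,z)$ be a pointwise formula and let $\epsilon>0$. Given $x$-tuples $a_0,\dots,a_{k-1}$ and a $z$-tuple $c$ in $M^{\Omega^2}$, there is an $x$-tuple $a$ in $M^{\Omega^2}$ such that
$$\Big|\mbE\br{\varphi(a,b,c)}-\frac1k\sum_{i<k}\mbE\br{\varphi(a_i,b,c)}\Big|\leq\epsilon$$
for every $y$-tuple $b$ in $hM^\Omega$.
\end{lem}

\begin{proof}
Let $F_i\in L^1(\Omega^2,V)$ be the function that Lemma~\ref{l:bochner} associates with the tuple $a_ic$. Choose $n$ and functions $F_i'\colon\Omega^2\to V$, constant on each square of the $n\times n$ grid, with $\sum_i\|F_i-F_i'\|_1\leq\epsilon$. Cut each of the $n$ grid intervals of $\Omega_1$ into $k$ equal pieces, and let $E_i$ be the union of the $i$-th pieces. Define $a$ to be $a_i$ on $\Omega_0\times E_i$.

If $b=hb'$ with $b'\in(M^y)^\Omega$, the difference to be estimated is
$$\sum_{i<k}\int_{\Omega_0}\int_{\Omega_1}\Big(\chi_{E_i}(\omega_1)-\frac1k\Big)\,F_i(\omega_0,\omega_1)\big(b'(\omega_0)\big)\,d\omega_1\,d\omega_0.$$
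Replacing each $F_i$ by $F_i'$ changes this by at most $\epsilon$. After the replacement the inner integrals vanish: on each grid interval of $\Omega_1$, the first factor has mean zero and the second is constant.
\end{proof}

\subsection{Separable models of $(T^R)_P$}

\begin{prop}\label{p:beautiful}
Every $\aleph_1$-saturated elementary extension $(\mcM,\mcN)$ of $\mbP_h$ is a beautiful pair.
\end{prop}

\begin{proof}
The model $\mcN$ is $\aleph_1$-saturated, being definable in the pair. For fixed $\varphi$ and $k$, Lemma~\ref{l:average} says that the sentence
$$\sup_{x_0,\dots,x_{k-1},z}\ \inf_x\ \sup_{y\in P}\ \Big|\mbE\br{\varphi(x,y,z)}-\frac1k\sum_{i<k}\mbE\br{\varphi(x_i,y,z)}\Big|$$
has value zero. So the lemma also holds in $(\mcM,\mcN)$.

Let $c$ be a finite tuple in $\mcM$ and let $p(x)$ be a type over $\mcN c$. Extend $p$ to a type over $\mcM$. For a pointwise formula $\varphi(x,y,z)$ and a $y$-tuple $b$ in $\mcM$, let $f_\varphi(b)$ be the value that $p$ gives to $\mbE\br{\varphi(x,b,c)}$. Realized types are dense and $T^R$ is stable. Hence, by Fact~\ref{f:mazur}, $f_\varphi$ is a uniform limit of averages
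$$\frac1k\sum_{i<k}\mbE\br{\varphi(a_i,\cdot,c)},\qquad a_i\text{ in }\mcM.$$
In particular, $f_\varphi$ is definable over a countable set, so
\begin{equation}\tag{$*_\varphi$}
\sup_{y\in P}\big|\mbE\br{\varphi(x,y,c)}-f_\varphi(y)\big|=0
\end{equation}
is a condition on $x$ over that set, in the language of pairs. Lemma~\ref{l:average}, applied to these averages, shows that $(*_\varphi)$ can be satisfied up to any $\epsilon>0$.

The same is true of finitely many conditions $(*_{\varphi_j})$ at once. Indeed, add dummy variables so that the $\varphi_j$ share the tuple $y$, take new auxiliary variables $u_j$, and put
$$\varphi(x,yu,z)=\max_j\,u_j\cdot\varphi_j(x,y,z).$$
Substituting the constants $0,1\in\mcN$ for the $u_j$ recovers each $\varphi_j$. So an $\epsilon$-solution of $(*_\varphi)$ is an $\epsilon$-solution of every $(*_{\varphi_j})$.

By saturation, some $a$ in $\mcM$ satisfies $(*_\varphi)$ for a countable dense family of pointwise formulas, hence for all of them. By Fact~\ref{f:qe}, $a$ realizes $p$ over $\mcN c$.
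\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
(3)$\Rightarrow$(1). By Proposition~\ref{p:beautiful}, $\mbP_h$ is elementarily equivalent to a beautiful pair.

(1)$\Rightarrow$(2). A type in the language of $ARV$ extends to a type in the full language. So the auxiliary sorts of a beautiful pair of models of $T^R$ form a beautiful pair of models of $ARV$. Hence the auxiliary sorts of $\mbP$ form a model of $ARV_P$, and Fact~\ref{f:arv} applies.

(2)$\Rightarrow$(3). Since $T^R$ is $\aleph_0$-categorical, the larger model of $\mbP$ is isomorphic to $M^{\Omega^2}$ and the smaller one to $M^\Omega$. By Remark~\ref{r:lift}, we can choose both isomorphisms to agree on the auxiliary sorts with the one given by (2). The inclusion then becomes an elementary embedding $M^\Omega\to M^{\Omega^2}$ that acts on the auxiliary sort by composition with the projection $\pi\colon\Omega^2\to\Omega_0$. As $\Omega^2$ and $\Omega$ are isomorphic probability spaces, Theorem~\ref{t:end} shows that this embedding is $\sigma_{h,\pi}$ for some $h\in\End(M)^{\Omega^2}$. Its image is $hM^\Omega$.
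\end{proof}

We recover Corollary~4.7 of \cite{iba} as follows.

\begin{cor}
The theory $(T^R)_P$ is $\aleph_0$-categorical if and only if $M$ is compact.
\end{cor}

\begin{proof}
If $M$ is compact, then $\End(M)=\Aut(M)$ and each $h$ is an isomorphism from $\mbP_1$ to $\mbP_h$. Otherwise, $M$ has a proper separable elementary extension, so some $g\in\End(M)$ is not onto. The smaller model of $\mbP_1$ contains a sequence $(b_n)$ such that $\inf_n\br{d(r,b_n)}=0$ for all $r$ in the main sort of the larger one: take a dense sequence of constants. In $\mbP_g$ there is no such sequence, as any constant $r\notin gM$ shows. So $\mbP_1\not\simeq\mbP_g$.
\end{proof}

\begin{rem}
The two lemmas and Proposition~\ref{p:beautiful} do not use categoricity. Their proofs apply to any separable models $N,M$ of a stable theory and any random elementary embedding $h$ of $N$ into $M$, with $V$ now defined from $N$. They give $(M^{\Omega^2},hN^\Omega)\models(T^R)_P$. For constant $h$ this is \cite[Proposition~4.9]{iba}. In the 2016 preprint, a general $h$ is reduced to that case through the inclusion $hM^\Omega\subseteq M^\Omega$, which holds only when $h$ does not depend on $\omega_1$. No such reduction is needed here.
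\end{rem}

\subsection{The preservation results}\label{ss:pres}

The proof of Theorem~\ref{t:pairs} uses Fact~\ref{f:pres} only for stable $\aleph_0$-categorical $T$. We end by deriving this case from Theorem~\ref{t:end} and Lemma~\ref{l:bochner}, neither of which depends on that fact. The first half is a condensed form of the argument in \cite[\textsection 2]{iba}.

\begin{proof}[Proof of Fact~\ref{f:pres} for stable $\aleph_0$-categorical $T$]
By the continuous Ryll-Nardzewski theorem (see \cite[\textsection 5]{bentsa}), a separable structure is $\aleph_0$-categorical if and only if, for every finite $x$ and $\epsilon>0$, the orbit of some compact set of $x$-tuples under the automorphism group is $\epsilon$-dense. Choose a finite $K\subseteq M^x$ with $\Aut(M)K$ $\epsilon$-dense. An element of $(M^x)^\Omega$ with finite range can be moved by $\Aut(M)^\Omega$ to within $\epsilon$ of a $K$-valued random variable. This in turn can be rearranged by $\Aut(\Omega)$ so that it takes its values on consecutive intervals, in a prescribed order. Such step functions form a compact set, and random variables with finite range are dense. So $T^R$ is $\aleph_0$-categorical.

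For stability, let $\varphi(x,y)$ be pointwise. Any type in $x$ over $M^R$ is realized by a tuple $a$ in a separable elementary extension. By categoricity and Theorem~\ref{t:end}, we may take this extension to be $\sigma_{h,s}\colon M^\Omega\to M^{\Omega^2}$, with $s\colon\Omega^2\to\Omega$ measure-preserving. With $F$ as in Lemma~\ref{l:bochner}, the type gives to $\mbE\br{\varphi(x,b)}$ the value
$$\int_{\Omega^2}F(\omega)\big(b(s(\omega))\big)\,d\omega=\int_\Omega\bar F(\omega)\big(b(\omega)\big)\,d\omega,$$
where $\bar F\in L^1(\Omega,V)$ and $\bar F\circ s$ is the conditional expectation of $F$ given $s$. The space $L^1(\Omega,V)$ is separable. Hence the $\mbE\br{\varphi}$-types over the unique separable model of $T^R$ form a separable set for the uniform distance. An unstable formula has, over some separable model, uncountably many types at pairwise uniform distance at least some $\delta>0$: use the cuts of an order indexed by the rationals. So $\mbE\br{\varphi}$ is stable. By Fact~\ref{f:qe} and the Stone--Weierstrass theorem, every formula of $T^R$ is stable.
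\end{proof}

\noindent\hrulefill

\begin{thebibliography}{BBHU08}

\bibitem[Ben12]{benCb}
I.~Ben Yaacov, \emph{On uniform canonical bases in $L_p$ lattices and other metric structures}, J. Log. Anal. \textbf{4} (2012). arXiv:1008.5031.

\bibitem[Ben13]{benRV}
I.~Ben Yaacov, \emph{On theories of random variables}, Israel J. Math. \textbf{194} (2013). arXiv:0901.1584.

\bibitem[Ben14]{benGro}
I.~Ben Yaacov, \emph{Model theoretic stability and definability of types, after A.~Grothendieck}, Bull. Symb. Log. \textbf{20} (2014). arXiv:1306.5852.

\bibitem[BBH14]{bbh}
I.~Ben Yaacov, A.~Berenstein and C.~W. Henson, \emph{Almost indiscernible sequences and convergence of canonical bases}, J. Symb. Log. \textbf{79} (2014). arXiv:0907.4508. (The numbering differs between versions.)

\bibitem[BBHU08]{bbhu}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

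\bibitem[BI25]{beniba}
I.~Ben Yaacov and T.~Ibarluc\'ia, \emph{Stability in affine logic}, arXiv:2503.10506.

\bibitem[BIT24]{bit}
I.~Ben Yaacov, T.~Ibarluc\'ia and T.~Tsankov, \emph{Extremal models and direct integrals in affine logic}, arXiv:2407.13344.

\bibitem[BK09]{benkei}
I.~Ben Yaacov and H.~J. Keisler, \emph{Randomizations of models as metric structures}, Confluentes Math. \textbf{1} (2009). arXiv:0901.1583.

\bibitem[BT16]{bentsa}
I.~Ben Yaacov and T.~Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016). arXiv:1312.7757.

\bibitem[BU10]{benusv}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[Gro52]{gro}
A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

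\bibitem[HI22]{haniba}
J.~Hanson and T.~Ibarluc\'ia, \emph{Approximate isomorphism of randomization pairs}, Confluentes Math. \textbf{14} (2022), no.~2, 29--44.

\bibitem[Iba17]{iba}
T.~Ibarluc\'ia, \emph{Automorphism groups of randomized structures}, J. Symb. Log. \textbf{82} (2017). arXiv:1605.00473.

\bibitem[Jia26]{jiang}
C.~Jiang, \emph{Beautiful pairs and elimination of $\exists^\infty$ in continuous logic}, arXiv:2612.48017.

\bibitem[Kei99]{kei}
H.~J. Keisler, \emph{Randomizing a model}, Adv. Math. \textbf{143} (1999), 124--158.

\bibitem[Poi83]{poi}
B.~Poizat, \emph{Paires de structures stables}, J. Symb. Log. \textbf{48} (1983), 239--249.

\end{thebibliography}

\end{document}
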